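\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Fact}[Lemma]{Fact}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{Question*}{Question}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\numberwithin{equation}{section}

\title{Finite multiplicities of degenerate principal series representations and orbits on real flag varieties}
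\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a parabolic subgroup of a real reductive group $G$, and $H$ an algebraic subgroup. T.~Tauchi showed that representations induced from $Q$ can have infinite multiplicity in $C^\infty(G/H)$ although $H\backslash G/Q$ is finite. We prove that this never happens when $H$ is reductive. As a consequence, these representations have finite multiplicities on restriction to a reductive subgroup $G'$ if and only if $G/Q$ is real spherical under $G'$. We also settle the opposite implication for general $H$: there is a subgroup of $SL(13,\R)$ with infinitely many orbits on a Grassmannian for which all the multiplicities are finite.
\end{abstract}
{\bf MSC2020;} primary 22E46; secondary 22E45, 14M15, 58J40.

\section{Introduction}

Throughout, $G$ is the group of real points of a connected reductive group over $\R$. An algebraic subgroup $H$ is a subgroup of finite index in the real points of an $\R$-subgroup, and it is called reductive if that $\R$-subgroup is. We write $\hat G_{\rm smooth}$ for the set of irreducible smooth admissible Fr\'echet representations of moderate growth, and $\hat H_{\rm f}$ for the set of irreducible continuous finite-dimensional representations.

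\begin{Definition}[\cite{Kob,T1}]
Let $Q$ be a parabolic subgroup of $G$. The {\it $Q$-series} $\hat G^Q_{\rm smooth}$ consists of the irreducible subquotients of the representations $C^\infty(G/Q,\sigma)$, $\sigma\in\hat Q_{\rm f}$. We consider the conditions
\begin{enumerate}[(i$_Q$)]
\item $\dim\Hom_G(\pi,C^\infty(G/H,\tau))<\infty$ for all $\pi\in\hat G^Q_{\rm smooth}$ and $\tau\in\hat H_{\rm f}$;
\item $H$ has an open orbit on $G/Q$;
\item $\#(H\backslash G/Q)<\infty$.
\end{enumerate}
\end{Definition}

In \cite{T1} only algebraic $\tau$ are allowed. Our results hold under either convention. The model for the subject is the following theorem of T.~Kobayashi and T.~Oshima, together with the orbit theorem of Kimelfeld and Matsuki.

\begin{Fact}[{\cite[Theorem A]{KO}, \cite[Theorem 2.2]{Bien}}]\label{KO}
If $Q$ is a minimal parabolic subgroup, then $\hat G^Q_{\rm smooth}=\hat G_{\rm smooth}$ and the three conditions are equivalent.
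\end{Fact}

For general $Q$, condition (ii$_Q$) is the weakest of the three.

\begin{Fact}[{\cite[Corollary 6.8]{Kob}}]\label{K}
If (ii$_Q$) fails, then $\Hom_G(\pi,C^\infty(G/H))$ is infinite-dimensional for some $\pi\in\hat G^Q_{\rm smooth}$.
\end{Fact}

About the other two conditions the following is known.

\begin{Fact}\label{known}
\begin{enumerate}[(1)]
\item (Tauchi \cite[Theorem 1.8]{T1}.) For $G=SL(2n,\R)$, $n\ge2$, and $G/Q=\R\PP^{2n-1}$, there is a solvable subgroup $H$ satisfying (iii$_Q$) but not (i$_Q$).
\item (Aizenbud and Gourevitch \cite{AG}; see \cite{T3} for uniform bounds.) If the set of {\it complex} double cosets $H_\C\backslash G_\C/Q_\C$ is finite, then (i$_Q$) holds.
\item (Tauchi \cite[Theorem 2.4]{T2}.) If (i$_Q$) holds, then $H$ has only finitely many {\it orientable} orbits on $G/Q$.
\end{enumerate}
\end{Fact}

This leaves two parts of \cite[Question 1]{T3}, which asks for the relation between (i$_Q$) and (iii$_Q$).

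\begin{Question*}
Does (iii$_Q$) imply (i$_Q$) when $H$ is reductive, as it is in branching problems? Can orientability be dropped from Fact \ref{known} (3)?
\end{Question*}

We show that the answers are yes and no, respectively. Let $\h^\perp,\q^\perp\subset\g^*$ be the annihilators of the Lie algebras of $H$ and $Q$. Put $C_Q:=\Ad^*(G)\q^\perp$, a closed cone in the real vector space $\g^*$. We add a fourth condition:
\begin{enumerate}[(iv$_Q$)]
\item $0\in\overline{\Ad^*(H)\xi}$ for every $\xi\in C_Q\cap\h^\perp$.
\end{enumerate}

\begin{Theorem}\label{Main}
Let $Q$ be any parabolic subgroup and $H$ any reductive algebraic subgroup of $G$. Then
\[
{\rm(iii}_Q)\iff{\rm(iv}_Q)\Longrightarrow{\rm(i}_Q).
\]
\end{Theorem}

For branching laws we obtain a necessary and sufficient condition. The case where $Q$ is minimal is \cite[Theorem C]{KO}.

\begin{Corollary}\label{branch}
Let $G'\subset G$ be the group of real points of a connected reductive $\R$-subgroup.
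\begin{enumerate}[(1)]
\item If $Q'$ is a parabolic subgroup of $G'$ with $\#(Q'\backslash G/Q)<\infty$, then $\Hom_{G'}(\Pi,\pi')$ is finite-dimensional for all $\Pi$ in the $Q$-series of $G$ and all $\pi'$ in the $Q'$-series of $G'$.
\item The space $\Hom_{G'}(\Pi,\pi')$ is finite-dimensional for all $\Pi\in\hat G^Q_{\rm smooth}$ and all $\pi'\in\hat G'_{\rm smooth}$ if and only if a minimal parabolic subgroup of $G'$ has an open orbit on $G/Q$.
\end{enumerate}
\end{Corollary}

Our second theorem shows, together with Fact \ref{known} (1), that for general $H$ neither of (i$_Q$) and (iii$_Q$) implies the other.

\begin{Theorem}\label{Counter}
Let $G=SL(13,\R)$ and let $G/Q$ be the Grassmannian of $4$-planes in $\R^{13}$. There is a connected algebraic subgroup $H$ which satisfies (i$_Q$) and has infinitely many orbits on $G/Q$.
\end{Theorem}

The resulting picture is shown in Figure 1.1. We have not been able to decide whether (i$_Q$) implies (iii$_Q$) for every reductive $H$. By Theorem \ref{Main} and Fact \ref{known} (3), the two conditions are equivalent for reductive $H$ whenever all but finitely many orbits are orientable.
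\begin{center}
\begin{tabular}{c|c|c}
 & $H$ algebraic & $H$ reductive\\ \hline
(iii$_Q$) $\Rightarrow$ (i$_Q$) & No, \cite{T1} & Yes, Theorem \ref{Main}\\
(i$_Q$) $\Rightarrow$ (iii$_Q$) & No, Theorem \ref{Counter} & open
\end{tabular}

\medskip
Figure 1.1
\end{center}

The analytic part of Theorem \ref{Main} needs neither reductivity nor algebraicity. Let $\mathcal V(\Ann\pi)\subset\g^*_\C$ be the associated variety of the annihilator of $\pi$ in $U(\g_\C)$.

\begin{Theorem}\label{Criterion}
Let $H$ be a closed subgroup of $G$ and $\pi\in\hat G^Q_{\rm smooth}$. Suppose that $0\in\overline{\Ad^*(H)\xi}$ for every $\xi\in C_Q\cap\mathcal V(\Ann\pi)\cap\h^\perp$. Then $\Hom_G(\pi,C^\infty(G/H,\tau))$ is finite-dimensional for every finite-dimensional representation $\tau$ of $H$.
\end{Theorem}

\begin{Remark}
The following case of Theorem \ref{Main} is covered by neither Fact \ref{KO} nor Fact \ref{known} (2). Let $G=SL(4,\R)\times SL(5,\R)$ and
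\[
G/Q=\PP_\R(\C^2)\times\PP_\R(\C^2\oplus\R).
\]
Let $(g,z)\in H=SL(2,\C)\times U(1)$ act by $g$ on the first factor and by $zg\oplus1$ on the second. There are five orbits, and $H$ is not real spherical since $\dim H=7$. The stabilizer of $[(1,0):1]$ acts on the first factor as the group of \cite{T1} with $n=2$, after conjugating the second coordinate. Hence there are infinitely many complex orbits, by the last section of \cite{T1}.
\end{Remark}

\begin{Remark}
The proof of Theorem \ref{Criterion} does not use holonomic systems. It adapts the quasi-compactness argument for transfer operators in hyperbolic dynamics \cite{BT,FRS}. Operators attached to symbols on $\g^*$ are familiar from the orbit method, see \cite{NV}. The null cone of $\h^\perp$ also occurs in Kitagawa's criterion for discrete decomposability \cite{Kit}. There the wave front set has to avoid it, whereas (iv$_Q$) asks for an inclusion.
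\end{Remark}

The paper is arranged as follows. Section \ref{S2} passes to invariant functionals and constructs the operators we need. Section \ref{S3} proves Theorem \ref{Criterion}, and Section \ref{S4} proves Theorem \ref{Main} and Corollary \ref{branch}. The subgroup of Theorem \ref{Counter} is constructed in Section \ref{S5}.

\section{Reduction to invariant functionals}\label{S2}

All homomorphisms are continuous. By Frobenius reciprocity,
\begin{equation}\label{Frob}
\Hom_G(\pi,C^\infty(G/H,\tau))\simeq\Hom_H(\pi,\tau).
\end{equation}
Put $X=G/Q$. The moment map $\mu:T^*X\to\g^*$ is given by
\[
\langle\mu(x,\eta),Y\rangle=\eta\Bigl(\tfrac{d}{dt}\big|_{t=0}\exp(tY)x\Bigr).
\]
It is equivariant, linear and injective on each fibre, and its image is $C_Q$. The set $\Lambda:=\mu^{-1}(\h^\perp)$ is the union of the conormal bundles of the $H$-orbits. We fix a Euclidean norm on $\g^*$. Then $\|\mu\|$ is the norm on covectors of a Riemannian metric on $X$.

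Let $I=C^\infty(X,\sigma)$. An element $D\in U(\g_\C)$ of degree $d$ acts on $I$ as a differential operator with scalar principal symbol $(-i)^d({\rm gr}\,D)\circ\mu$. To treat subquotients of $I$ we need pseudodifferential operators that come from the group in the same way.

\begin{Lemma}\label{Op}
Let $a\in C^\infty(\g^*\setminus\{0\})$ be positively homogeneous of degree $m\in\Z$. There is a classical pseudodifferential operator $\Op(a)$ of order $m$ on $I$, with scalar principal symbol $a\circ\mu$, that preserves every closed $G$-invariant subspace of $I$.
\end{Lemma}

\begin{proof}
Modify $a$ near $0$ to make it smooth, and let $\kappa$ be its inverse Fourier transform. This is a distribution on $\g$, conormal to $\{0\}$. Take $\varphi\in C_c^\infty(\g)$ equal to $1$ near $0$ and supported where $\exp$ is an open embedding. Set
\[
\Op(a)f:=\int_\g\varphi(Y)\kappa(Y)\,\exp(Y)\cdot f\;dY .
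\]
If $f$ lies in a closed invariant subspace, then $Y\mapsto\exp(Y)\cdot f$ is a smooth function with values in that subspace. So the subspace is preserved.

Since $G$ is transitive on $X$, shrinking the support of $\varphi$ changes $\Op(a)$ by a smoothing operator. We may therefore work in a chart near a point $x_0$. There
\[
(\exp(Y)\cdot f)(x)=c(x,Y)f(\exp(-Y)x),\qquad c(x,0)={\rm id}.
\]
Choose a linear map $w:\g\to\R^{\dim\q}$ that is injective on the isotropy algebra of $x_0$. For $x$ near $x_0$, the map $Y\mapsto(y,w)=(\exp(-Y)x,w(Y))$ is a local diffeomorphism sending $0$ to $(x,0)$. By the coordinate invariance of conormal distributions \cite[Theorem 18.2.9]{Ho}, the density $\varphi(Y)\kappa(Y)c(x,Y)\,dY$ takes the form
\[
(2\pi)^{-\dim\g}\Bigl(\int e^{i((x-y)\cdot\eta-w\cdot\omega)}b(x,\eta,\omega)\,d\eta\,d\omega\Bigr)dy\,dw .
\]
Here $b$ is a classical symbol with leading term $a(\mu(x,\eta)-\omega\circ w)\,{\rm id}$, because $\mu(x,\eta)-\omega\circ w$ is the differential of the phase at $Y=0$. Integration in $w$ gives the kernel of the pseudodifferential operator with symbol $b(x,\eta,0)$.
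\end{proof}

\section{Proof of Theorem \ref{Criterion}}\label{S3}

Write $\pi=V/W$ with closed invariant subspaces $W\subset V\subset I$, and put $\mathcal V=V\otimes\tau^\vee$. This is a closed space of sections of a vector bundle on $X$, on which $H$ acts diagonally by bundle automorphisms $\rho(h)$. By (\ref{Frob}) we have to bound the dimension of the space $\mathcal L$ of continuous $H$-invariant functionals on $\mathcal V$ that vanish on $W\otimes\tau^\vee$. We let $\Op(a)$ and $U(\g_\C)$ act on the first factor.

We first construct a single operator that fixes every element of $\mathcal L$.

\begin{Lemma}\label{T}
There is an operator
\[
T=R+\sum_{j=1}^N\rho(h_j)\Op(a_j)
\]
that preserves $\mathcal V$ and satisfies $\ell\circ T=\ell$ for all $\ell\in\mathcal L$. Here $R$ is a pseudodifferential operator of order $-1$, $h_j\in H$, and $a_j$ is homogeneous of degree $0$ with $0\le a_j\le1$ and
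\begin{equation}\label{contract}
\|\Ad^*(h_j)\xi\|\le\tfrac12\|\xi\|\qquad(\xi\in{\rm supp}\,a_j).
\end{equation}
\end{Lemma}

\begin{proof}
Call $D$ an annihilating operator if $D\in\Ann\pi$ or $D=d\rho(Y)$ with $Y\in\h$. Such a $D$ preserves $\mathcal V$, and $\ell\circ D=0$ for $\ell\in\mathcal L$. Its principal symbol is $p_D\circ\mu$ for a homogeneous polynomial $p_D$. The common real zeros of the $p_D$ form the set $\mathcal V(\Ann\pi)\cap\h^\perp$.

By hypothesis, $\g^*\setminus\{0\}$ is thus covered by the open cones
\[
\g^*\setminus C_Q,\qquad\{p_D\ne0\},\qquad\{\xi:\|\Ad^*(h)\xi\|<\tfrac12\|\xi\|\}\quad(h\in H).
\]
Take a finite partition of unity $1=b_0+\sum_kb_k+\sum_ja_j$, homogeneous of degree $0$, whose terms are subordinate to cones of these three kinds. Let $D_k$ and $h_j$ be the corresponding operators and group elements. Put
\[
R:=1-\sum_kD_k\Op(b_k/p_{D_k})-\sum_j\Op(a_j).
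\]
The principal symbol of $R$ in degree $0$ is $b_0\circ\mu=0$, so $R$ has order $-1$. All these operators preserve $\mathcal V$ by Lemma \ref{Op}. For $\ell\in\mathcal L$ and $v\in\mathcal V$ we get
\[
\ell(v)=\ell(Rv)+\sum_j\ell(\Op(a_j)v)=\ell(Tv).\qedhere
\]
\end{proof}

Fix a Hermitian metric on the bundle. For $s>0$ choose an invertible elliptic operator $E_s$ of order $s$ with scalar principal symbol $\|\mu\|^s$. We norm the Sobolev space $\mathcal H^s$ of sections by $\|E_sf\|_{L^2}$.

\begin{Lemma}\label{ess}
There is $s_0$ such that, for every $s\ge s_0$, the operator $T$ on $\mathcal H^s$ is the sum of an operator of norm $<1$ and a compact operator.
\end{Lemma}

\begin{proof}
We have $E_s\,\rho(h_j)\Op(a_j)\,E_s^{-1}=\rho(h_j)B_j$, where
\[
B_j=\bigl(\rho(h_j)^{-1}E_s\rho(h_j)\bigr)\Op(a_j)E_s^{-1}.
\]
This is a pseudodifferential operator of order $0$. Its principal symbol at a covector with image $\xi$ under $\mu$ is
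\[
a_j(\xi)\,\|\Ad^*(h_j)\xi\|^s/\|\xi\|^s,
\]
which is at most $2^{-s}$ by (\ref{contract}). The essential norm on $L^2$ of an operator of order $0$ is the supremum of its principal symbol, and $R$ is compact. Hence the essential norm of $T$ on $\mathcal H^s$ is at most $2^{-s}\sum_j\|\rho(h_j)\|_{L^2\to L^2}$. The last sum does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
Let $\mathcal V_s$ be the closure of $\mathcal V$ in $\mathcal H^s$, where $s\ge s_0$. It is preserved by $T$. Compose the decomposition of Lemma \ref{ess} with the orthogonal projection onto $\mathcal V_s$. We see that $1-T$ on $\mathcal V_s$ is an invertible operator plus a compact one, so it is Fredholm of index $0$. Since $\mathcal V_s\subset\mathcal V_{s_0}$,
\begin{equation}\label{bound}
\dim\mathcal V_s/(1-T)\mathcal V_s=\dim\ker(1-T)|_{\mathcal V_s}\le\dim\ker(1-T)|_{\mathcal V_{s_0}}<\infty .
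\end{equation}
Any finitely many elements of $\mathcal L$ extend continuously to $\mathcal V_s$ for some $s\ge s_0$. They vanish on $(1-T)\mathcal V_s$ by Lemma \ref{T}. Thus $\dim\mathcal L$ is bounded by the last dimension in (\ref{bound}).
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S4}

It remains to compare (iii$_Q$) with (iv$_Q$). The next two propositions hold for every algebraic subgroup $H$. For the properties of semialgebraic sets we refer to \cite{BCR}.

\begin{Proposition}\label{null}
If (iii$_Q$) holds, then every $H$-invariant homogeneous polynomial $f$ of degree $d>0$ on $\g^*$ vanishes on $C_Q\cap\h^\perp$.
\end{Proposition}

\begin{proof}
We may assume that $f$ is real. The function $F=f\circ\mu$ is $H$-invariant, so it Poisson commutes with $\langle\mu,Y\rangle$ for $Y\in\h$. Its Hamiltonian flow therefore preserves $\Lambda$.

Let $(x(t),\eta(t))$ be an integral curve in $\Lambda$. The orbits are locally closed submanifolds and are finite in number, so $x(t)$ stays in a single orbit during some open interval. On that interval $\eta(t)$ is conormal to the orbit and $\dot x(t)$ is tangent to it. Hamilton's equations and Euler's identity give
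\[
0=\langle\eta,\dot x\rangle=\sum_i\eta_i\frac{\partial F}{\partial\eta_i}=d\cdot F(x,\eta).
\]
As $F$ is constant along the curve, it vanishes at the initial point. Hence $F|_\Lambda=0$, and $\mu(\Lambda)=C_Q\cap\h^\perp$.
\end{proof}

\begin{Proposition}\label{area}
Condition (iv$_Q$) implies (iii$_Q$).
\end{Proposition}

\begin{proof}
Consider the semialgebraic sets $X_k=\{x:\dim Hx=k\}$. Suppose that $\dim X_k=k$. The $C^1$-singular locus of $X_k$ is $H$-stable and of dimension $<k$, hence empty. The orbits are then open in the manifold $X_k$, so there are finitely many of them.

Assume now that (iii$_Q$) fails. Then $\dim X_k>k$ for some $k$. Hence there is a semialgebraic $C^1$ curve $c:(0,1)\to X_k$ that is nowhere tangent to an orbit. For $(b,t)\in(0,1)\times\R$ there is $\eta\in\Lambda$ over $c(b)$ with $\eta(c'(b))=t$. By (iv$_Q$) there is $h\in H$ with $\|\mu(h\eta)\|\le1$. Choose $\eta$ and $h$ as semialgebraic functions of $(b,t)$. They are of class $C^2$ on an open semialgebraic set $\Omega$ of full measure.

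Put $\zeta=h\eta:\Omega\to T^*X$. The tautological $1$-form $\theta$ is $H$-invariant, and at points of $\Lambda$ it vanishes on the vector fields of $\h$. Therefore $\zeta^*\theta=\eta^*\theta=t\,db$, and $\zeta^*d\theta=dt\wedge db$ has infinite total mass.

On the other hand, $\zeta$ is then a semialgebraic immersion, so its fibres have bounded cardinality. Its image is a relatively compact semialgebraic set of dimension $2$, so it has finite area. Hence $\int_\Omega|\zeta^*d\theta|<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (iii$_Q$) and let $\xi\in C_Q\cap\h^\perp$. Apply Proposition \ref{null} to the identity component of $H$. All homogeneous invariants of positive degree of the connected reductive group $H_\C^\circ$ vanish at $\xi$, so $0\in\overline{\Ad^*(H_\C^\circ)\xi}$. By Kempf's theorem \cite[Corollary 4.3]{Kempf}, there is a one-parameter subgroup $\gamma$ of $H_\C^\circ$ {\it defined over $\R$} with $\lim_{t\to0}\Ad^*(\gamma(t))\xi=0$. Since $\gamma(\R_{>0})\subset H$, condition (iv$_Q$) holds.

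The converse is Proposition \ref{area}, and (iv$_Q$) implies (i$_Q$) by Theorem \ref{Criterion}.
\end{proof}

For Corollary \ref{branch} we need a real form of an argument of Vinberg \cite{Vin}. It rests on the following result of Knop and Kr\"otz.

\begin{Fact}[{\cite[Section 3]{KK}}]\label{KKfact}
Let a minimal parabolic $\R$-subgroup of a connected reductive $\R$-group act on an irreducible affine $\R$-variety whose real points are Zariski dense. Then every invariant rational function over $\R$ is a quotient of two semi-invariant regular functions over $\R$.
\end{Fact}

\begin{Lemma}\label{open}
If a minimal parabolic subgroup $P'$ of $G'$ has an open orbit on $X$, then it has finitely many orbits.
\end{Lemma}

\begin{proof}
Embed $X_\C=G_\C/Q_\C$ equivariantly over $\R$ in a projective space. Let $Z\subset X_\C$ be an irreducible closed $G'_\C$-stable subvariety with dense real points, and $f$ a $P'_\C$-invariant rational function on $Z$ over $\R$.

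Apply Fact \ref{KKfact} to the cone over $Z$, with the scalars added to the group. We get $f=f_1/f_2$, where $f_1,f_2$ are semi-invariants of the same degree and character. By complete reducibility under $G'_\C$, they lift to such semi-invariants on the cone over $X_\C$. The ratio of the lifts is constant because $P'$ has an open orbit. So $f$ is constant, and by Rosenlicht's theorem $P'_\C$ has a dense orbit in $Z$.

Let $Z_0\subset Z$ be the open $G'_\C$-orbit. Then $Z_0(\R)$ is a finite union of $G'$-orbits. Each is Zariski dense in $Z$ and so contains an open $P'$-orbit. By Fact \ref{KO}, $P'$ has finitely many orbits on $Z_0(\R)$. Start with $Z=X_\C$ and use induction on the dimension, passing to the components of the Zariski closure of $(Z\setminus Z_0)(\R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{branch}]
Let $\pi'^\vee$ be the smooth contragredient of $\pi'$. It belongs to the $Q'$-series if and only if $\pi'$ does. We have
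\[
\Hom_{G'}(\Pi,\pi')\simeq\Hom_{{\rm diag}\,G'}(\Pi\hot\pi'^\vee,\C).
\]
Indeed, an invariant pairing maps $\Pi$ to smooth vectors of the dual of $\pi'^\vee$, and these form $\pi'$ by the Casselman--Wallach theorem. The orbits of ${\rm diag}\,G'$ on $G/Q\times G'/Q'$ correspond to the orbits of $Q'$ on $G/Q$.

Thus (1) is Theorem \ref{Main} for the reductive subgroup ${\rm diag}\,G'$ of $G\times G'$. In (2), sufficiency follows from (1) and Lemma \ref{open}. Necessity is Fact \ref{K} for the same pair.
\end{proof}

\section{Proof of Theorem \ref{Counter}}\label{S5}

Let $S=SL(3,\R)$ and write
\[
\R^{13}=V_1\oplus V_0\oplus V_2\oplus V_3\oplus V_4,\qquad V_1=V_3=\R^3,\quad V_2=V_4=(\R^3)^*,\quad V_0=\R .
\]
We write $j\prec i$ if $V_j$ precedes $V_i$ in this sum. Let $P_1=LU$ be the parabolic subgroup of block upper triangular matrices, so that $\uu=\bigoplus_{j\prec i}\Hom(V_i,V_j)$. Embed $S$ diagonally in $L':=\prod_{i=1}^4SL(V_i)\subset L$ and define
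\[
H:=S\ltimes U .
\]
The $S$-module $\uu/[\uu,\uu]$ has no nonzero invariants. Hence $[\h,\uu]=\uu$, and $U$ acts trivially in every $\tau\in\hat H_{\rm f}$.

A $4$-plane $W$ has graded pieces $W_i\subset V_i$. The $P_1$-orbits $O_k$ on $X$ are indexed by the dimensions $k_i=\dim W_i$, whose sum is $4$. The fibres of
\[
O_k\longrightarrow Y_k:=\prod_i{\rm Gr}(k_i,V_i)=L/Q_k
\]
are the $U$-orbits. At the base point, the tangent space of the fibre is
\[
\bigoplus_{j\prec i}\Hom(W_i,V_j/W_j).
\]
Let $\delta_k$ be the absolute value of the determinant of $Q_k$ on this space. Let $k^\circ$ be the index with $k_1=\dots=k_4=1$ and $k_0=0$.

\begin{Proposition}\label{orbits}
The group $H$ has infinitely many orbits on $O_{k^\circ}$. For $k\ne k^\circ$, the group $S$ has finitely many orbits on $Y_k$.
\end{Proposition}

\begin{proof}
On $Y_{k^\circ}=\prod_{i=1}^4\PP(V_i)$ there is the nonconstant $S$-invariant function
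\[
\frac{\langle x_1,x_2\rangle\langle x_3,x_4\rangle}{\langle x_1,x_4\rangle\langle x_3,x_2\rangle}.
\]
If $k\neq k^\circ$, one of $k_1,\dots,k_4$ is $0$ or $3$. A point of $Y_k$ is then a configuration of at most three points or lines in the projective plane. There are finitely many of these up to $S$.
\end{proof}

We shall show that a sign, produced by the block $V_0$, stops the orbits in $O_{k^\circ}$ from contributing infinitely many functionals. Since (i$_Q$) concerns all subquotients, we argue with Jacquet modules.

Every $\sigma\in\hat Q_{\rm f}$ is the product of an algebraic representation and a character $\nu(\det_W)$. Here $\det_W$ is the determinant on the $4$-plane fixed by $Q$, and $\nu$ is a continuous character of $\R^\times$. We use the theory of Casselman and Wallach as presented in \cite[Chapters 3, 4 and 11]{W}. The next lemma is the usual Bruhat filtration, extended to subquotients.

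\begin{Lemma}\label{Jacquet}
Let $\pi$ be a subquotient of $I=C^\infty(X,\sigma)$. Then $\pi_U:=\pi/\overline{\uu\pi}$ has finite length under $L$. Each of its irreducible constituents is a subquotient of
\begin{equation}\label{cell}
C^\infty\bigl(Y_k,\ \nu({\det}_W)\,\delta_k\otimes\alpha\bigr)
\end{equation}
for some $k$ and some algebraic representation $\alpha$ of $Q_k$.
\end{Lemma}

\begin{proof}
Let $\pi$ be a quotient of the closed submodule $V\subset I$. A subscript $K$ denotes $SO(13)$-finite vectors. The module $V_K/\uu V_K$ is a Harish-Chandra module of finite length for $L$, and it has dense image in $\pi_U$. So it suffices to find its constituents.

The module $I_K$ is finitely generated over $U({\mathfrak p}_1)$. The Rees algebra $\bigoplus_r\uu^rU({\mathfrak p}_1)z^r$ is Noetherian, since it is a quotient of the enveloping algebra of the finite-dimensional Lie algebra generated by ${\mathfrak p}_1$ and $\uu z$. The Artin--Rees argument gives $V_K\cap\uu^rI_K\subset\uu V_K$ for some $r$. Thus $V_K/\uu V_K$ is a subquotient of $I_K/\uu^rI_K$, which is filtered by quotients of the modules $\uu^{\otimes j}\otimes(I_K/\uu I_K)$. The family (\ref{cell}) is stable under tensoring with $\uu$, so it suffices to treat $I_K/\uu I_K$.

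Let $M$ be the smooth globalization of this module, with $U$ acting trivially. By Frobenius reciprocity and the Casselman--Wallach theorem, the quotient map extends to a continuous $P_1$-map $\Phi:I\to M$ with dense image. Number the orbits $O^1,O^2,\dots$ so that each $Z_a=O^1\cup\dots\cup O^a$ is closed. Let $M_a$ be the closure of the image under $\Phi$ of the sections with compact support in $X\setminus Z_a$. Then $M_0=M$ and the last $M_a$ is $0$.

On $X\setminus Z_{a-1}$, the map $\Phi$ induces a distribution with values in $M_{a-1}/M_a$ and support in $O^a=O_k$. It has finite order, because $M/M_a$ carries a continuous norm. Filter the sections by their order of vanishing along $O_k$, and let $N^*$ be the conormal bundle. We obtain a finite filtration of $M_{a-1}/M_a$ in which each quotient receives a $P_1$-map with dense image from some $C_c^\infty(O_k,\sigma\otimes{\rm Sym}^jN^*)$.

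Such a map is $U$-invariant. It therefore factors through taking coinvariants under the isotropy group in $U$ and integrating along the $U$-orbits. The target of this integration has the form (\ref{cell}). Finally, a homomorphism with dense image between smooth globalizations is surjective.
\end{proof}

We next need two facts about $S$. For a character $\chi=|t|^d\,{\rm sgn}^\varepsilon$ of $\R^\times$, let
\[
I(\chi):=\{f\in C^\infty(\R^3\setminus\{0\}):f(tx)=\chi(t)f(x)\},
\]
and define $I^*(\chi)$ in the same way on $(\R^3)^*$. Write $\chi\sim\chi'$ if $\chi'/\chi=t^j$ for some $j\in\Z$. Note that $|t|^j\sim1$ exactly when $j$ is even. Let $\mathcal C(\chi)$ be the set of infinite-dimensional irreducible subquotients of the representations $F\otimes I(\chi')$, with $\chi'\sim\chi$ and $F$ finite-dimensional. Define $\mathcal C^*(\chi)$ likewise from $I^*$.

\begin{Lemma}\label{quot}
Let $\pi\in\mathcal C(\chi)$ or $\pi\in\mathcal C^*(\chi^{-1}|t|^{-3})$. Then $\pi$ is a quotient of $F\otimes I(\chi')$ for some finite-dimensional $F$ and some $\chi'\sim\chi$.
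\end{Lemma}

\begin{proof}
Call $d$ good if $d\notin\Z$ or $d\in\{-1,-2\}$. In that case $I(\chi)$ is irreducible. Indeed, its $SO(3)$-types are the spherical harmonics of degree $l\equiv\varepsilon$ mod $2$, each occurring once. The transitions between $l$ and $l+2$ have coefficients proportional to $d-l$ and $d+l+3$, which are nonzero. Moreover, for good $d$ the Fourier transform of homogeneous distributions gives
\begin{equation}\label{Fourier}
I(\chi)\simeq I^*(\chi^{-1}|t|^{-3}),
\end{equation}
and $-d-3$ is again good.

Let $I(\chi,m)$ be obtained from $I(\chi)$ by tensoring the line bundle with the bundle ${\rm Sym}^m(\R^3/\R x)$. Its infinitesimal character is $(-d-1,0,m+1)$, up to permutations and multiples of $(1,1,1)$. Each $F\otimes I(\chi')$ has a finite filtration by representations $I(\chi'',m)$ with $\chi''\sim\chi'$.

Let $\pi\in\mathcal C(\chi)$. We use the translation principle \cite[Chapter 7]{Vog}. Translation within a facet is an equivalence of categories. An irreducible representation with regular integral infinitesimal character that is killed by translation to each wall is finite-dimensional. It follows that some $F\otimes\pi$ has an irreducible submodule $\pi'$ with infinitesimal character $(a,0,1)$, where $a\notin\Z$ or $a\in\{0,1\}$.

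Now $\pi'$ is a subquotient of some $I(\chi',m)$ with $\chi'\sim\chi$. The infinitesimal character forces $m=0$ and forces the degree of $\chi'$ to be good. So $\pi'=I(\chi')$. By adjunction, $\pi$ is a quotient of $F^\vee\otimes I(\chi')$.

The same argument applies to $\mathcal C^*$, and (\ref{Fourier}) then gives the second case.
\end{proof}

\begin{Lemma}\label{four}
If $\chi_1\chi_2\chi_3\chi_4\not\sim1$, then $\Hom_S(I(\chi_1)\hot\cdots\hot I(\chi_4),F)$ is finite-dimensional for every finite-dimensional representation $F$ of $S$.
\end{Lemma}

\begin{proof}
Such a homomorphism is an $F$-valued generalized function $u(x_1,\dots,x_4)$ on $(\R^3\setminus\{0\})^4$. It is $S$-equivariant and homogeneous in $x_i$ with character $\psi_i=\chi_i^{-1}|t|^{-3}$. Put $\psi=\prod_i\psi_i$, so that $\psi\not\sim1$. We proceed by the rank of $(x_1,\dots,x_4)$. The restrictions below make sense because they are transversal to orbits of the symmetry group of $u$.

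{\it Rank three.} Where $x_1,x_2,x_3$ are independent, $u$ is determined by $u(e_1,e_2,e_3,x_4)$. Use the diagonal matrices of $S$ and the scalars. They show that the components of this function in a weight basis of $F$ are homogeneous, of prescribed degrees, in each coordinate of $x_4$. Homogeneous distributions of a given degree on $\R$ form a two-dimensional space. So the restrictions of $u$ to this open set form a finite-dimensional space. The same holds for the other triples, and we may assume that $u$ is supported in rank at most two.

{\it Rank two.} Where $x_1,x_2$ are independent, $u$ is determined by $u(e_1,e_2,x_3,x_4)$. This is a locally finite sum $\sum_\beta u_\beta\,\partial^\beta\delta(y)$, where $y\in\R^2$ consists of the third coordinates of $x_3$ and $x_4$. For $s\in\R^\times$ let $g_s={\rm diag}(s,s,s^{-2})\in S$. The map $s^{-1}g_s$ fixes the first two coordinates and sends $y$ to $s^{-3}y$. Hence
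\[
\psi(s)\,s^{6+3|\beta|}\,u_\beta=g_s\cdot u_\beta\qquad(s\in\R^\times).
\]
The eigenvalues of $g_s$ on $F$ are integer powers of $s$, and $\psi\not\sim1$. So every $u_\beta$ vanishes. The same holds for the other pairs, and $u$ is supported in rank one.

{\it Rank one.} Now $u$ is determined by its restriction to the set where $x_1=e_1$ and $x_2,x_3,x_4$ have first coordinate $1$. This is a distribution on $\R^6$ supported at the origin. Equivariance under ${\rm diag}(s^2,s^{-1},s^{-1})$ allows only finitely many degrees of homogeneity, and so bounds its order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counter}]
By Proposition \ref{orbits}, $H$ has infinitely many orbits on $X$. Let $\pi\in\hat G^Q_{\rm smooth}$ and $\tau\in\hat H_{\rm f}$. Then $\Hom_H(\pi,\tau)=\Hom_S(\pi_U,\tau)$. By (\ref{Frob}) and Lemma \ref{Jacquet}, it suffices to show that $\Hom_S(E,\tau)$ is finite-dimensional for each irreducible subquotient $E$ of (\ref{cell}). We may take $\alpha$ irreducible.

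The group $L$ is the product of $L'$ and its centre. So $E=E_1\hot\cdots\hot E_4$, with $E_i$ an irreducible representation of $SL(V_i)$.

Suppose that $k\ne k^\circ$, or that some $E_i$ is finite-dimensional. Then $E$ belongs to the series of a parabolic subgroup of $L'$ whose flag variety is a product of at most three projective planes. The reductive subgroup $S$ has finitely many orbits there, as in Proposition \ref{orbits}. Theorem \ref{Main} gives the claim.

Suppose finally that $k=k^\circ$ and that all $E_i$ are infinite-dimensional. Let $t_i$ be the character of $Q_k\cap L'$ on the line $W_i$. Then $\det_W=t_1t_2t_3t_4$, and $\det(V_i/W_i)=t_i^{-1}$ for $1\le i\le4$. Hence $\delta_k=\prod_{i=1}^4|t_i|^{-c_i}$, where
\[
c_i=\sum_{j\prec i}\dim(V_j/W_j)+\#\{l: i\prec l,\ k_l=1\}.
\]
This gives $(c_1,c_2,c_3,c_4)=(3,5,6,7)$.

Put $\chi_i=\nu^{-1}|t|^{c_i}$. As representations of $S$, we have $E_i\in\mathcal C(\chi_i)$ for $i=1,3$ and $E_i\in\mathcal C^*(\chi_i)$ for $i=2,4$. By Lemma \ref{quot}, $E$ is a quotient of $F\otimes I(\chi_1')\hot\cdots\hot I(\chi'_4)$, with $F$ finite-dimensional and
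\[
\chi_1'\chi_2'\chi_3'\chi_4'\ \sim\ \chi_1\chi_3(\chi_2\chi_4)^{-1}|t|^{-6}=|t|^{3+6-5-7-6}=|t|^{-9}\not\sim1 .
\]
The character $\nu$ has cancelled, so this holds for every $\sigma$. Lemma \ref{four}, applied to $F^\vee\otimes\tau$, completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A. Aizenbud and D. Gourevitch, {\it Finite multiplicities beyond spherical spaces}, arXiv:2109.00204.
\bibitem{BT} V. Baladi and M. Tsujii, {\it Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier {\bf 57} (2007).
\bibitem{Bien} F. Bien, {\it Orbits, multiplicities and differential operators}, Contemp. Math. {\bf 145} (1993).
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.
\bibitem{FRS} F. Faure, N. Roy and J. Sj\"ostrand, {\it Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J. {\bf 1} (2008).
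\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{Kempf} G. Kempf, {\it Instability in invariant theory}, Ann. of Math. {\bf 108} (1978).
\bibitem{Kit} M. Kitagawa, {\it Criteria for discrete decomposability and admissibility in the branching problem}, arXiv:2609.06458.
\bibitem{KK} F. Knop and B. Kr\"otz, {\it Reductive group actions}, arXiv:1604.01005.
\bibitem{Kob} T. Kobayashi, {\it Shintani functions, real spherical manifolds, and symmetry breaking operators}, Dev. Math. {\bf 37}, Springer, 2014.
\bibitem{KO} T. Kobayashi and T. Oshima, {\it Finite multiplicity theorems for induction and restriction}, Adv. Math. {\bf 248} (2013).
\bibitem{NV} P. Nelson and A. Venkatesh, {\it The orbit method and analysis of automorphic forms}, Acta Math. {\bf 226} (2021).
\bibitem{T1} T. Tauchi, {\it Dimension of the space of intertwining operators from degenerate principal series representations}, Selecta Math. {\bf 24} (2018), arXiv:1708.00610.
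\bibitem{T2} T. Tauchi, {\it Relationship between orbit decomposition on the flag varieties and multiplicities of induced representations}, Proc. Japan Acad. Ser. A {\bf 95} (2019), 75--79.
\bibitem{T3} T. Tauchi, {\it A generalization of the Kobayashi--Oshima uniformly bounded multiplicity theorem}, arXiv:2108.02139.
\bibitem{Vin} E. B. Vinberg, {\it Complexity of actions of reductive groups}, Funct. Anal. Appl. {\bf 20} (1986).
\bibitem{Vog} D. Vogan, {\it Representations of Real Reductive Lie Groups}, Birkh\"auser, 1981.
\bibitem{W} N. Wallach, {\it Real Reductive Groups I, II}, Academic Press, 1988, 1992.
\end{thebibliography}

\end{document}
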